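\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\title{Novikov torsion equals spectral capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spectral capacity of any compact subset of a closed symplectic manifold equals the torsion exponent of its relative symplectic cohomology. More generally, we express the torsion of the restriction of every quantum cohomology class in terms of spectral invariants. In particular, spectral invariants determine the quantum cohomology ideal-valued quasi-measure. As applications, we obtain a Mayer--Vietoris inequality for the spectral capacity, show that a set of finite capacity has the same capacity as its boundary, and bound all finite torsion exponents when quantum cohomology is semisimple. This bound is sharp for projective spaces.
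\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a compact subset of a closed connected symplectic manifold $M$. Hamiltonian Floer theory measures the size of $K$ in two ways. The \emph{spectral capacity} $c(K)$ records how far the spectral invariant of the unit can be moved by Hamiltonians supported near $K$. The \emph{Novikov torsion} $D(K)$, introduced by Varolgunes \cite[Remark 4.2.8]{V18}, records which powers of the Novikov parameter annihilate the relative symplectic cohomology of $K$. The purpose of this paper is to determine how the two numbers are related.

They have different strengths. Spectral invariants come from the Floer complex of a single Hamiltonian, and they satisfy a triangle inequality and Poincar\'e duality. Relative symplectic cohomology is the cohomology of a completed complex of infinite rank, and it satisfies a local-to-global principle for Poisson commuting sets. Alizadeh and Deshmukh \cite[Theorem 1.1]{AD} recently proved that $c(K)\leq D(K)$, and that $D(K)$ is finite whenever $c(K)$ is. The second statement is qualitative, and it leaves open whether the capacity bounds the torsion.

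We show that $c(K)=D(K)$, with no assumption on $M$ or on $K$. This comes from a formula which holds for every quantum cohomology class, including the nilpotent ones.

\begin{remark}
Besides \cite{AD}, the closest earlier work is that of Mak--Sun--Varolgunes \cite{MSV}. They prove that $K$ is heavy if and only if its relative symplectic cohomology over the Novikov field is non-zero. Both papers use the multiplicative properties of the unit. For Liouville domains, the spectral capacity was compared with symplectic cohomology by Benedetti--Kang \cite{BK} and Mailhot \cite{Mai}. For domains of restricted contact type in $\RR^{2n}$, an equality of this kind goes back to Hermann \cite{Her}.
\end{remark}

The difficulty lies in the completion. A bound on the spectral invariants of a class easily implies that a multiple of its restriction to $K$ is divisible by every power of the Novikov parameter. In the cohomology of a complete complex, such an element need not vanish. It does vanish if the successive divisions can be chosen compatibly. We arrange this at an arbitrarily small cost in energy, using the fact that the torsion of each individual Floer group has finite length. The opposite inequality follows from the acyclic square underlying the Mayer--Vietoris property.

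We now state the results precisely. Their applications are collected in Section \ref{sec:app}.

\subsection{Torsion and capacity}

Let $\Lambda$ be the Novikov field over $\QQ$, with parameter $T$ and valuation $\val$. Let $\Lambda_0$ be its valuation ring and $\Lambda_{>0}$ the maximal ideal. We write $QH(M)=H^*(M;\Lambda)$ for quantum cohomology. The valuation of a class is the least valuation of its coefficients in a basis of $H^*(M;\QQ)$.

The relative symplectic cohomology $SH_M(K)$ of \cite{V21}, formed with contractible orbits, is a $\Lambda_0$-module. It comes with a restriction map
$$
\res_K: H^*(M;\Lambda_{>0})=SH_M(M)\to SH_M(K).
$$

\begin{definition}
For a compact set $K\subset M$ and a non-zero class $a\in QH(M)$, set
\begin{align*}
D(K)&:=\inf\{\lambda\geq 0\mid T^\lambda SH_M(K)=0\},\\
\ord_K(a)&:=\inf\{\lambda>-\val(a)\mid \res_K(T^\lambda a)=0\}.
\end{align*}
The infimum of the empty set is $+\infty$.
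\end{definition}

Restriction maps compose, so $\ord_K(a)$ is monotone in $K$.

We denote by $\rho(a;H)$ the spectral invariant \cite{Sch,Oh} in the cohomological convention of \cite{MSV,AD}. It is recalled in Section \ref{sec:def}.

\begin{definition}
For an open set $U\subset M$ and a compact set $K\subset M$, set
$$
c_U(a):=\sup\{-\rho(a;H)\mid H\in C^\infty_c(S^1\times U)\},\qquad c(K):=\inf_{U\supset K}c_U(1).
$$
\end{definition}

Since $\rho$ is monotone in $H$, it suffices to consider $H=-f$ with $0\leq f\in C_c^\infty(U)$. Our $c(K)$ is non-negative and has the opposite sign to the one in \cite{AD}.

\begin{theorem}\label{t:classes}
For every open set $U\subset M$ and every non-zero $a\in QH(M)$,
$$
c_U(a)=\sup\{\ord_K(a)\mid K\subset U\text{ compact}\}.
$$
\end{theorem}

\begin{theorem}\label{t:main}
For every compact set $K\subset M$, we have $c(K)=D(K)$.
\end{theorem}

Let $\gamma(H)=-\rho(1;H)-\rho(1;\bar H)$ be the spectral pseudo-norm, where $\bar H$ generates the inverse flow. It is at most the Hofer norm of $H$. The next statement therefore refines Varolgunes' bound on the torsion by the displacement energy.

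\begin{corollary}
If the time-one map of $H$ displaces $K$, then $D(K)\leq\gamma(H)$.
\end{corollary}
\begin{proof}
The map displaces a neighborhood $U$ of $K$. The energy-capacity inequality \cite{U1} gives $c_U(1)\leq\gamma(H)$, and Theorem \ref{t:main} applies.
\end{proof}

\subsection{The ideal-valued quasi-measure}

Dickstein--Ganor--Polterovich--Zapolsky \cite{DGPZ} associate to a compact set $K$ the ideal
$$
\tau(K):=\bigcap_{L}\ker\big(QH(M)\to SH_M(L)\otimes_{\Lambda_0}\Lambda\big),
$$
where $L$ runs over the compact subsets of $M\setminus K$. This ideal can be described without relative symplectic cohomology.

\begin{corollary}\label{c:ivm}
A non-zero class $a$ lies in $\tau(K)$ if and only if $c_V(a)<\infty$ for every open set $V$ whose closure is disjoint from $K$.
\end{corollary}
\begin{proof}
By definition, $a\in\tau(K)$ if and only if $\ord_L(a)<\infty$ for every compact $L\subset M\setminus K$. Each such $L$ lies in an open set $V$ as in the statement. Theorem \ref{t:classes} gives $\ord_L(a)\leq c_V(a)\leq\ord_{\overline V}(a)$.
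\end{proof}

\section{Applications}\label{sec:app}

\subsection{Commuting sets and boundaries}

Two compact sets $K$ and $L$ \emph{commute} if they are preimages of closed sets under one smooth map $M\to\RR^N$ with Poisson commuting components. In this case there is a long exact sequence \cite{V21}
\begin{equation}\label{eq:MV}
\cdots\to SH_M(K\cup L)\to SH_M(K)\oplus SH_M(L)\to SH_M(K\cap L)\to\cdots.
\end{equation}
Theorem \ref{t:main} turns it into statements about spectral invariants alone.

\begin{corollary}
If $K$ and $L$ commute, then
$$
\max\{c(K),c(L)\}\leq c(K\cup L)\leq \max\{c(K),c(L)\}+c(K\cap L).
$$
\end{corollary}
\begin{proof}
The first inequality is monotonicity. For the second, take $\lambda>\max\{D(K),D(L)\}$ and $\mu>D(K\cap L)$. If $x\in SH_M(K\cup L)$, then $T^\lambda x$ restricts to zero on both sets. It therefore comes from $SH_M(K\cap L)$, and $T^{\lambda+\mu}x=0$. Now replace $D$ by $c$.
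\end{proof}

\begin{corollary}
If $K$ is compact and $c(K)<\infty$, then $c(\partial K)=c(K)$, where $\partial K$ is the topological boundary.
\end{corollary}
\begin{proof}
Let $L$ be the closure of $M\setminus K$. There is a smooth function which is negative on the interior of $K$, zero on $\partial K$ and positive elsewhere. Hence $K$ and $L$ commute. Their union is $M$ and their intersection is $\partial K$. By Theorem \ref{t:main}, $D(\partial K)\leq D(K)<\infty$.

The module $SH_M(\partial K)$ is torsion and $SH_M(M)$ is torsion free. So the connecting map in \eqref{eq:MV} vanishes, and $SH_M(M)$ injects into $SH_M(K)\oplus SH_M(L)$. Take $\lambda>D(\partial K)$ and $x\in SH_M(K)$. The element $(T^\lambda x,0)$ maps to zero in $SH_M(\partial K)$, so it lies in the torsion free image of $SH_M(M)$. It is also a torsion element. Therefore $T^\lambda x=0$, and $D(K)\leq D(\partial K)$.
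\end{proof}

Thus the capacity of such a set is already approached by Hamiltonians supported in an arbitrarily thin shell around its boundary. No regularity or contact type condition is needed. Finiteness is needed: a disk of more than half the area of $S^2$ has infinite capacity, but its boundary is displaceable.

\subsection{Semisimple quantum cohomology}

Next we use spectral invariants to constrain the torsion. Let $\langle b\rangle\in\Lambda$ be the coefficient of the point class in $b\in QH(M)$.\begin{corollary}\label{c:gap}
Suppose that, over a finite extension of $\Lambda$, the algebra $QH(M)$ is a product of copies of the ground field, with idempotents $e_1,\ldots,e_m$. If $SH_M(K)\otimes_{\Lambda_0}\Lambda=0$, then
$$
D(K)\leq\max_i\big(-\val\langle e_i\rangle\big).
$$
\end{corollary}
\begin{proof}
The hypothesis implies $\ord_K(1)<\infty$. By Lemma \ref{l:unit} below and Theorem \ref{t:main}, $K$ has a neighborhood $U$ with $c_U(1)<\infty$. Let $0\leq f\in C_c^\infty(U)$. Poincar\'e duality for spectral invariants \cite{EP03,U2} reads
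$$
-\rho(1;-f)=\sup\{\rho(b;f)\mid \val\langle b\rangle=0\}.
$$
Fix such a class $b=\sum b_ie_i$. The triangle inequality gives, for every $k\geq1$,
$$
k\rho(b;f)\leq\rho(b^k;kf)\leq\rho(b^k;0)-\rho(1;-kf)\leq\val(b^k)+c_U(1).
$$
Since $b^k=\sum b_i^ke_i$, we have $\val(b^k)=k\min_i\val(b_i)+O(1)$. Hence $\rho(b;f)\leq\min_i\val(b_i)$. On the other hand,
$$
0=\val\sum_i b_i\langle e_i\rangle\geq\min_i\val(b_i)+\min_i\val\langle e_i\rangle.
$$
This bounds $c_U(1)$ by the stated quantity, and $D(K)\leq c_U(1)$ by Theorem \ref{t:main}.
\end{proof}

\begin{example}
Normalize $\CC P^n$ so that a line has area $1$. Then $QH=\Lambda[x]/(x^{n+1}-T)$, and the idempotents are $\frac1{n+1}\sum_{j=0}^n(x/\zeta)^j$ with $\zeta^{n+1}=T$. Consequently every compact set $K\subset\CC P^n$ satisfies
$$
D(K)\leq\frac{n}{n+1}\qquad\text{or}\qquad D(K)=\infty.
$$
The constant is sharp, because a closed ball of capacity $r<n/(n+1)$ has $c=r$ \cite[Theorem 1.7]{AD}. The relative symplectic cohomology of toric balls was computed by Dickstein--Ganor \cite{DG}.
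\end{example}

\subsection{Products}

\begin{corollary}
Suppose that $M\times N$ is symplectically aspherical or spherically monotone. For compact sets $K\subset M$ and $L\subset N$, we have $\tau(K\times L)=\tau(K)\otimes\tau(L)$.
\end{corollary}
\begin{proof}
Under this hypothesis, the Floer complex of a split Hamiltonian is the tensor product of the Floer complexes of its summands, compatibly with the PSS maps \cite[Section 5]{EP09}. It follows that
$$
\rho(a\otimes b;H\oplus G)\geq\rho(a;H)+\rho(b;G),\qquad
\rho\Big(\sum_j a_j\otimes b_j;H\oplus0\Big)=\min_j\rho(a_j;H),
$$
where $\{b_j\}$ is a basis of $H^*(N;\QQ)$.

For an open set $V$, let $I(V)$ be the subspace consisting of $0$ and the classes $a$ with $c_V(a)<\infty$. Given open sets $V\subset M$ and $W\subset N$, put $\Omega=(V\times N)\cup(M\times W)$. Every function with compact support in $\Omega$ is dominated by some $f\oplus g$, with $f\in C_c^\infty(V)$ and $g\in C_c^\infty(W)$ non-negative. The two formulas give
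$$
I(V)\otimes I(W)\subset I(\Omega)\subset \big(I(V)\otimes QH(N)\big)\cap\big(QH(M)\otimes I(W)\big)=I(V)\otimes I(W).
$$
Now let $V$ and $W$ exhaust the complements of $K$ and $L$. Then $\Omega$ exhausts the complement of $K\times L$. All the subspaces stabilize by finite dimensionality, and Corollary \ref{c:ivm} identifies their limits.
\end{proof}

\section{Proofs}

\subsection{The Floer theoretic setup}\label{sec:def}

We use the Floer theory of \cite{V21,TV,MSV}. It relies on virtual techniques for general $M$, and is classical when $M$ is aspherical or monotone. We list the properties that enter the proofs of the two theorems.

For a non-degenerate Hamiltonian $H:S^1\times M\to\RR$, the complex $CF(H)$ is the free $\Lambda_0$-module generated by the contractible $1$-periodic orbits. Floer solutions are weighted by $T$ raised to their topological energy. The cohomology $HF(H)$ is a finitely presented $\Lambda_0$-module.

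\begin{enumerate}[(F1)]
\item For $H\leq H'$ there is a continuation map $\kappa:HF(H)\to HF(H')$, and these maps are closed under composition. Adding the same constant to all Hamiltonians changes neither the groups nor the maps. For $s\geq 0$, the map $HF(H)\to HF(H+s)=HF(H)$ is multiplication by $T^s$.

\item The inverse of the PSS isomorphism gives a map $P_H:HF(H)\to QH(M)$, which becomes an isomorphism over $\Lambda$. It satisfies $P_{H'}\circ\kappa=P_H$. The spectral invariant is
$$
\rho(a;H)=\sup\{\lambda\mid T^{-\lambda}a\in\im P_H\}.
$$
It is monotone in $H$ and satisfies $\rho(a;H+s)=\rho(a;H)+s$. It extends continuously to all Hamiltonians, and $\rho(a;0)=\val(a)$.
\end{enumerate}

Given a compact set $K$, choose non-degenerate Hamiltonians $H_1\leq H_2\leq\cdots$ which are negative on $K$, converge to $0$ on $K$, and converge to $+\infty$ off $K$. Their Floer complexes form a mapping telescope $\mathcal T$. This is a complex of free $\Lambda_0$-modules with cohomology $\varinjlim HF(H_j)$. By definition, $SH_M(K)$ is the cohomology of the $T$-adic completion $\widehat{\mathcal T}$.

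If $H$ is non-degenerate and negative on $S^1\times K$, then $H\leq H_j$ for large $j$ by compactness. We obtain a map $\psi^K_H:HF(H)\to SH_M(K)$. Whenever both sides are defined,
\begin{equation}\label{eq:psi}
\psi^K_{H'}\circ\kappa=\psi^K_H,\qquad \psi^K_H=T^s\psi^K_{H+s}.
\end{equation}

\begin{enumerate}[(F1),resume]
\item If $H<0$ everywhere, then $P_H$ takes values in $H^*(M;\Lambda_{>0})=SH_M(M)$, and $\psi^K_H=\res_K\circ P_H$.

\item There is a $\Lambda_0$-bilinear product on $SH_M(K)$ such that $\res_K(T^\lambda)*x=T^\lambda x$ for all $\lambda>0$ and all $x$. These are the raised units of \cite[Section 5]{TV}, called almost units in \cite[Section 2.3]{DGZ}.

\item Let $F_1,F_2$ be Hamiltonians such that $\{F_1<F_2\}$ and $\{F_1>F_2\}$ have disjoint closures in $S^1\times M$. Suppose that $F_1$, $F_2$, their minimum and their maximum are non-degenerate. Suppose also that no $1$-periodic orbit of any of these four has a graph meeting both sets. Then the square of continuation maps is acyclic \cite[Section 4.1]{V21}. In particular,
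$$
HF(\min(F_1,F_2))\xrightarrow{(\kappa,\kappa)} HF(F_1)\oplus HF(F_2)\xrightarrow{\kappa-\kappa} HF(\max(F_1,F_2))
$$
is exact in the middle.
\end{enumerate}

By (F2), every class of positive valuation lies in $\im P_F$ for some non-degenerate $F<0$. Indeed, any such $F$ close enough to zero will do.

The completion enters through the following two standard observations.

\begin{lemma}\label{l:complete}
If $x_0,x_1,\ldots\in SH_M(K)$ satisfy $x_i=Tx_{i+1}$ for all $i$, then $x_0=0$.
\end{lemma}
\begin{proof}
Choose cycles $\xi_i\in\widehat{\mathcal T}$ representing $x_i$, and write $\xi_i-T\xi_{i+1}=d\eta_i$. The series $\sum_i T^i\eta_i$ converges in $\widehat{\mathcal T}$, and its differential is $\xi_0$.
\end{proof}

\begin{lemma}\label{l:divisible}
If $\psi^K_F(y)=0$ and $E>0$, then $\kappa(y)\in T^E HF(H_j)$ for all large $j$.
\end{lemma}
\begin{proof}
Represent the image of $y$ by a cycle $\xi\in\mathcal T$, which is exact in $\widehat{\mathcal T}$. Since $\mathcal T/T^E=\widehat{\mathcal T}/T^E$, we can write $\xi=d\eta+T^E\xi'$ with $\eta,\xi'\in\mathcal T$. The chain $\xi'$ is closed because $\mathcal T$ is torsion free. So the image of $y$ in $\varinjlim HF(H_j)$ is divisible by $T^E$, and this relation holds at a finite stage.
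\end{proof}

\subsection{Proof of Theorem \ref{t:classes}}

We prove the two inequalities separately.

\begin{proposition}\label{p:upper}
If $K\subset U$ is compact, then $\ord_K(a)\leq c_U(a)$.
\end{proposition}
\begin{proof}
Assume that $c_U(a)$ is finite, and let $\lambda>c_U(a)$. Testing with $H=0$ shows that $\lambda>-\val(a)$. Fix $\epsilon>0$ with $2\epsilon<\lambda-c_U(a)$. Choose $f\in C_c^\infty(U)$ with $f\geq0$ and $f=1$ on $K$. For $i\geq0$, choose a non-degenerate Hamiltonian $G_i$ with
$$
-if-\epsilon(1-2^{-i-1})<G_i<-if-\epsilon(1-2^{-i}).
$$
Then $0>G_0>G_1>\cdots$, and $G_i+i$ is negative on $S^1\times K$. Moreover,
$$
\rho(T^{\lambda-\epsilon}a;G_i)\geq\lambda-\epsilon+\rho(a;-if)-\epsilon\geq\lambda-2\epsilon-c_U(a)>0.
$$
Hence $T^{\lambda-\epsilon}a\in\im P_{G_i}$ for every $i$.

Apply Proposition \ref{p:ML} to the inverse system $HF(G_0)\leftarrow HF(G_1)\leftarrow\cdots$ and the maps $P_{G_i}$. It provides classes $y_i\in HF(G_i)$ with
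$$
\kappa(y_{i+1})=y_i,\qquad P_{G_i}(y_i)=T^\lambda a.
$$
Identifying $HF(G_i)$ with $HF(G_i+i)$, define $x_i:=\psi^K_{G_i+i}(y_i)$. By (F1) and \eqref{eq:psi},
$$
x_i=\psi^K_{G_i+i}(\kappa(y_{i+1}))=\psi^K_{G_{i+1}+i}(y_{i+1})=T\psi^K_{G_{i+1}+i+1}(y_{i+1})=Tx_{i+1}.
$$
Lemma \ref{l:complete} gives $x_0=0$. By (F3), $x_0=\res_K(T^\lambda a)$. Therefore $\ord_K(a)\leq\lambda$.
\end{proof}

\begin{proposition}\label{p:lower}
For every non-negative $f\in C_c^\infty(U)$, there is a compact set $K\subset U$ such that $-\rho(a;-f)\leq\ord_K(a)$.
\end{proposition}
\begin{proof}
Choose a Morse function $g$ on $M$ with no critical values in $[-2,2]$, such that $g<-2$ on the support of $f$ and $g>2$ on $M\setminus U$. Put $K:=\{g\leq2\}$. Assume that $\ord_K(a)$ is finite, and fix $\lambda>\ord_K(a)$ and $\epsilon>0$. Let $h$ be a small positive multiple of $g$ plus a constant, chosen so that $0<h<\epsilon$ and the only $1$-periodic orbits of $h$ are non-degenerate constant ones.

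Choose a Hamiltonian $G\leq -f$ which is negative on $\{g<-1\}$ and zero elsewhere, such that $h+G$ is non-degenerate. This is possible for the following reason. An orbit of $h+G$ which misses $\{g<-1\}$ is an orbit of $h$, so it is a non-degenerate critical point in $\{g>2\}$. The remaining orbits become non-degenerate after $G$ is multiplied by a generic time-dependent function slightly larger than $1$. Fix $E>\max|G|$.

Write $T^\lambda a=P_F(y)$ with $F<0$. By (F3), $\psi^K_F(y)=0$. Lemma \ref{l:divisible} provides $j$ such that $F\leq H_j$ and the image of $y$ in $HF(H_j)$ is divisible by $T^E$. Now choose a Hamiltonian $H$ which is positive on $\{g>1\}$ and zero elsewhere, such that $h+H$ is non-degenerate and $h+H\geq H_j$. The last condition is automatic on $K$, where $H_j<0$. It is achieved elsewhere by making $H$ large on $\{g\geq2\}$.

Consider $F_1=h$ and $F_2=h+G+H$. Their minimum is $h+G$ and their maximum is $h+H$. All four Hamiltonians equal $h$ on $\{|g|\leq1\}$, so their flows preserve the level $\{g=0\}$. Hence no orbit meets both $\{g<-1\}$ and $\{g>1\}$. Each orbit of $F_2$ is an orbit of $h+G$ or of $h+H$ and has the same linearization, so $F_2$ is non-degenerate as well. Thus (F5) applies, and
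$$
HF(h+G)\to HF(h)\oplus HF(h+G+H)\to HF(h+H)
$$
is exact.

Let $y'\in HF(h)$ be the image of $y$. The image of $y'$ in $HF(h+H)$ can be computed through $HF(H_j)$, so it is divisible by $T^E$. Since
$$
h+H-E\leq h+G+H\leq h+H,
$$
property (F1) shows that every element of $T^EHF(h+H)$ comes from $HF(h+G+H)$. By exactness, $y'$ comes from $HF(h+G)$. Therefore $T^\lambda a\in\im P_{h+G}$. As $h+G\leq\epsilon-f$, we conclude that
$$
-\lambda\leq\rho(a;h+G)\leq\epsilon+\rho(a;-f).
$$
Let $\epsilon$ tend to $0$ and $\lambda$ to $\ord_K(a)$.
\end{proof}

Together, Propositions \ref{p:upper} and \ref{p:lower} prove Theorem \ref{t:classes}.

\subsection{Proof of Theorem \ref{t:main}}

So far the product has not been used. It is needed to pass from the unit to the whole module, and from open sets to compact ones.

\begin{lemma}\label{l:unit}
For every compact set $K$, we have $D(K)=\ord_K(1)$.
\end{lemma}
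\begin{proof}
If $\res_K(T^\lambda)=0$, then $T^\lambda SH_M(K)=0$ by (F4). Conversely, if $T^\lambda SH_M(K)=0$, then $\res_K(T^{\lambda+\epsilon})=T^\lambda\res_K(T^\epsilon)=0$ for all $\epsilon>0$.
\end{proof}

The continuity of the torsion is also treated in \cite[Section 3.2]{AD}. We include a proof of the statement that we need.

\begin{lemma}\label{l:cont}
If $\lambda>D(K)$, then $K$ has a compact neighborhood $K'$ with $D(K')\leq\lambda$.
\end{lemma}
\begin{proof}
Write $T^\lambda=P_F(y)$ with $F<0$. Then $\psi^K_F(y)=0$ by Lemma \ref{l:unit} and (F3). By Lemma \ref{l:divisible}, $\kappa(y)=T^{\lambda+1}w$ in some $HF(H_j)$. Choose a compact neighborhood $K'$ of $K$ on which $H_j$ is still negative. Then
$$
\res_{K'}(T^\lambda)=\psi^{K'}_F(y)=T^{\lambda+1}\psi^{K'}_{H_j}(w).
$$
Let $A$ be left multiplication by $\psi^{K'}_{H_j}(w)$ on $SH_M(K')$. By (F4), $T^\lambda x=T^{\lambda+1}Ax$ for every $x$. So the elements $x_i:=T^\lambda A^ix$ satisfy $x_i=Tx_{i+1}$, and Lemma \ref{l:complete} gives $T^\lambda x=0$.
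\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorem \ref{t:classes} and Lemma \ref{l:unit} give $D(K)\leq c_U(1)$ for every neighborhood $U$ of $K$. Hence $D(K)\leq c(K)$.

For the converse, let $\lambda>D(K)$, and let $U$ be the interior of the set $K'$ from Lemma \ref{l:cont}. Every compact $L\subset U$ satisfies $\ord_L(1)\leq\ord_{K'}(1)\leq\lambda$. By Theorem \ref{t:classes}, $c(K)\leq c_U(1)\leq\lambda$.
\end{proof}

\appendix

\section{Inverse systems over the Novikov ring}

Since $\Lambda_0$ is a valuation ring, every finitely presented $\Lambda_0$-module is a finite direct sum of copies of $\Lambda_0$ and of modules $\Lambda_0/T^{\lambda}$. Finitely generated submodules and their quotients are again finitely presented. The \emph{length} of a torsion module $\bigoplus_k\Lambda_0/T^{\lambda_k}$ is $\sum_k\lambda_k$. It is additive in short exact sequences, and a module of length at most $\epsilon$ is annihilated by $T^\epsilon$.

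Lengths are real numbers, so a decreasing chain of submodules need not stabilize. It does stabilize up to an arbitrarily small error, and this can replace the Mittag-Leffler condition. Using lengths in this way is familiar from almost ring theory \cite{Fal}.

\begin{proposition}\label{p:ML}
Let $A_0\xleftarrow{\kappa}A_1\xleftarrow{\kappa}\cdots$ be an inverse system of finitely presented $\Lambda_0$-modules. Let $V$ be a $\Lambda$-vector space, and let $P_i:A_i\to V$ be $\Lambda_0$-linear maps with torsion kernels such that $P_i\circ\kappa=P_{i+1}$. Suppose that $b\in\im P_i$ for every $i$. Then for every $\epsilon>0$ there are $y_i\in A_i$ with $\kappa(y_{i+1})=y_i$ and $P_i(y_i)=T^\epsilon b$.
\end{proposition}
\begin{proof}
The kernel $N_i$ of $P_i$ is the torsion submodule of $A_i$, so it has finite length. Choose $\epsilon_i>0$ with $\sum_{i\geq0}\epsilon_i=\epsilon$, and put $s_i=\epsilon_0+\cdots+\epsilon_{i-1}$, with $s_0=0$.

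For fixed $i$, the images of the maps $N_j\to N_i$ decrease with $j$, so their lengths converge. A compatible sequence indexed by a subsequence determines one for the whole system. We may therefore pass to a subsequence, chosen inductively, such that the length of $\kappa(N_{i+1})\subset N_i$ is within $\epsilon_i$ of this limit for every $i$. Then $\kappa(N_{i+1})/\kappa^2(N_{i+2})$ has length at most $\epsilon_i$, so
\begin{equation}\label{eq:almost}
T^{\epsilon_i}\kappa(N_{i+1})\subset\kappa^2(N_{i+2}).
\end{equation}

We construct elements $z_{i+1}\in A_{i+1}$, for $i\geq0$, satisfying
$$
P_{i+1}(z_{i+1})=T^{s_i}b,\qquad \kappa^2(z_{i+2})=T^{\epsilon_i}\kappa(z_{i+1}).
$$
Let $z_1$ be any preimage of $b$. Given $z_{i+1}$, choose $w\in A_{i+2}$ with $P_{i+2}(w)=T^{s_i}b$. Then $z_{i+1}-\kappa(w)\in N_{i+1}$. By \eqref{eq:almost}, there is $n\in N_{i+2}$ with
$$
T^{\epsilon_i}\kappa\big(z_{i+1}-\kappa(w)\big)=\kappa^2(n).
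$$
The element $z_{i+2}:=T^{\epsilon_i}w+n$ has both required properties.

Finally, set $y_i:=T^{\epsilon-s_i}\kappa(z_{i+1})$. Then $P_i(y_i)=T^\epsilon b$, and
$$
\kappa(y_{i+1})=T^{\epsilon-s_{i+1}}T^{\epsilon_i}\kappa(z_{i+1})=y_i. \qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} H. Alizadeh and Y. Deshmukh, \emph{Relative symplectic cohomology and spectral capacity}, arXiv:2612.42663.

\bibitem{BK} G. Benedetti and J. Kang, \emph{Relative Hofer--Zehnder capacity and positive symplectic homology}, J. Fixed Point Theory Appl. \textbf{24} (2022).

\bibitem{DG} A. Dickstein and Y. Ganor, \emph{Relative symplectic cohomology in complex projective spaces}, arXiv:2606.17370.

\bibitem{DGPZ} A. Dickstein, Y. Ganor, L. Polterovich and F. Zapolsky, \emph{Symplectic topology and ideal-valued measures}, Selecta Math. (N.S.) \textbf{30} (2024).

\bibitem{DGZ} A. Dickstein, Y. Ganor and F. Zapolsky, \emph{Symplectophagy}, arXiv:2610.24862.

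\bibitem{EP03} M. Entov and L. Polterovich, \emph{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003), no. 30, 1635--1676.

\bibitem{EP09} M. Entov and L. Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. \textbf{145} (2009), 773--826.

\bibitem{Fal} G. Faltings, \emph{Almost \'etale extensions}, Ast\'erisque \textbf{279} (2002), 185--270.

\bibitem{Her} D. Hermann, \emph{Inner and outer Hamiltonian capacities}, Bull. Soc. Math. France \textbf{132} (2004), 509--541.

\bibitem{Mai} P.-A. Mailhot, \emph{The spectral diameter of a Liouville domain and its applications}, arXiv:2205.04618.

\bibitem{MSV} C. Y. Mak, Y. Sun and U. Varolgunes, \emph{A characterization of heaviness in terms of relative symplectic cohomology}, J. Topol. \textbf{17} (2024).

\bibitem{Oh} Y.-G. Oh, \emph{Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds}, in: The breadth of symplectic and Poisson geometry, Progr. Math. \textbf{232}, Birkh\"auser, 2005, 525--570.

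\bibitem{Sch} M. Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. \textbf{193} (2000), 419--461.

\bibitem{TV} D. Tonkonog and U. Varolgunes, \emph{Super-rigidity of certain skeleta using relative symplectic cohomology}, J. Topol. Anal. \textbf{15} (2023), 57--105.

\bibitem{U1} M. Usher, \emph{The sharp energy-capacity inequality}, Commun. Contemp. Math. \textbf{12} (2010), 457--473.

\bibitem{U2} M. Usher, \emph{Duality in filtered Floer--Novikov complexes}, J. Topol. Anal. \textbf{2} (2010), 233--258.

\bibitem{V18} U. Varolgunes, \emph{Mayer--Vietoris property for relative symplectic cohomology}, Ph.D. thesis, MIT, 2018.

\bibitem{V21} U. Varolgunes, \emph{Mayer--Vietoris property for relative symplectic cohomology}, Geom. Topol. \textbf{25} (2021), 547--642.

\end{thebibliography}

\end{document}
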